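# Copper–Sulfate Adlayers on Au(111) Electrodes: Exact Ground States and Low-Temperature Transitions of a Lattice-Gas Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state problem of the lattice-gas model for copper underpotential deposition with sulfate on Au(111) is solved for all electrochemical potentials and an explicit eight-dimensional cone of interactions. The minimum over all configurations is always attained by one of thirteen phases. The (√3×√3) phase with 2/3 monolayer (ML) copper and 1/3 ML sulfate is proved to persist at low temperature, and a sharp condition is found for a direct first-order transition to the copper monolayer. On the boundary between the (√7×√7) and (√3×√7) sulfate phases, the ground states are deformed square–triangle tilings and have positive entropy.

## 1. Introduction

In underpotential deposition, a metal forms an adlayer on a foreign substrate before it can be deposited in bulk. For copper on Au(111) in sulfuric acid this happens in two stages, which appear as two voltammetric peaks [1]. Between the peaks, copper forms a honeycomb whose holes are filled by sulfate. Huckaby and Blum proposed this structure [2], and X-ray scattering confirmed it [3].

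Zhang, Rikvold, Sung and Wieckowski [4] reproduced both peaks by simulating a two-component lattice gas. They obtained its zero-temperature diagram by comparing 32 candidate structures, later 44 [5]. Such a comparison gives only an upper bound on the ground-state energy. Indeed, Brown et al. [6] reported that three phases had been overlooked. They also found in simulations that the second-neighbor copper attraction had to be strengthened to make the transition to the monolayer first order.

Ground states have been determined for related triangular lattice gases with shorter interactions or a single species [7–9], and rigorous low-temperature theory has been applied to one-component models of the peaks [10]. I know of no such result for the full model.

Here I prove a matching lower bound, valid for every configuration (Theorem 1). It yields the mixed phase and its transitions at low temperature, together with the exact threshold for the copper attraction (Theorem 2). The same counting reveals an entropy-stabilized sulfate layer that no list of periodic candidates can contain (Theorem 3). The method belongs to the tradition of Kanamori's geometrical inequalities [8] and of local regroupings of the energy [11].

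## 2. Model and theoretical methods

Each site of a periodic $L\times L$ triangular lattice ($L\ge9$, $N=L^2$) holds sulfate (S), holds copper (C), or is vacant (0). Two sulfates cannot be nearest neighbors. The Hamiltonian is

$$
\mathcal H=aN_{CC}^{(1)}-bN_{CC}^{(2)}-gN_{SC}^{(1)}-hN_{SC}^{(2)}-\phi N_2+uN_3-fN_4+tN_\triangle-\bar\mu_SN_S-\bar\mu_CN_C. \tag{1}
$$

Here $N_{XY}^{(l)}$ counts XY pairs of $l$th neighbors, $N_l=N_{SS}^{(l)}$, and $N_\triangle$ counts trios, that is, equilateral second-neighbor triangles of sulfate. In the notation of Ref. [4],

$$
(a,b,g,h,\phi,u,f,t)=\bigl(-\Phi_{CC}^{(1)},\Phi_{CC}^{(2)},\Phi_{SC}^{(1)},\Phi_{SC}^{(2)},\Phi_{SS}^{(2)},-\Phi_{SS}^{(3)},\Phi_{SS}^{(4)},-\Phi_{SS}^{(t)}\bigr).
$$

The coverages are $\theta_X=N_X/N$. Both $\bar\mu_X$ are linear in the electrode potential $E$, so a potential scan is a straight line in the $(\bar\mu_S,\bar\mu_C)$ plane. I use the abbreviations

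$$
x=\bar\mu_C+3b,\qquad y=\bar\mu_S+3\phi-2t,\qquad b'=b-2h,
$$

$$
\kappa=f-\phi,\qquad \lambda=f+t-\phi,\qquad \Lambda=\max\{0,\ \lambda,\ 4t/3-\phi\}.
$$

**The thirteen phases.** Sites have coordinates $(m,n)$, with squared length $m^2+mn+n^2$. Seven phases are constant on each of the three (√3×√3) sublattices and are named by their contents. The mixed phase is (SCC).

The other six, the *long-period phases*, use three sulfate patterns:

- A is the (√7×√7) lattice spanned by $(2,1)$ and $(-1,3)$.
- B is the (√3×√7) lattice spanned by $(-1,2)$ and $(2,1)$.
- K is the (3×3) honeycomb $m\equiv n\not\equiv0\pmod3$.

A subscript gives $\theta_C$. In $B_{4/5}$ and $K_{7/9}$, copper fills all remaining sites. In $K_{2/3}$ it fills the sites with $m\not\equiv n\pmod 3$. Let $e^*$ be the least energy in Table 1.

*Table 1. Coverages and energies.*

| Phase | $\theta_S$ | $\theta_C$ | Energy per site |
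|---|---|---|---|
| (000) | 0 | 0 | $0$ |
| (00C) | 0 | 1/3 | $-x/3$ |
| (0CC) | 0 | 2/3 | $a-2x/3$ |
| (CCC) | 0 | 1 | $3a-x$ |
| (S00) | 1/3 | 0 | $-y/3$ |
| (S0C) | 1/3 | 1/3 | $-g-(x+y)/3$ |
| (SCC) | 1/3 | 2/3 | $a-2g-(2x+y)/3$ |
| $A_0$ | 1/7 | 0 | $-(y+3\kappa+2t)/7$ |
| $B_0$ | 1/5 | 0 | $-(y+2\lambda)/5$ |
| $K_0$ | 2/9 | 0 | $(3\phi-4t-2y)/9$ |
| $K_{2/3}$ | 2/9 | 2/3 | $(9a-12g+3\phi-4t-6x-2y)/9$ |
| $K_{7/9}$ | 2/9 | 7/9 | $(15a+3b'-12g+3\phi-4t-7x-2y)/9$ |
| $B_{4/5}$ | 1/5 | 4/5 | $(9a+2b'-6g-2\lambda-4x-y)/5$ |

**Sectors and corners.** Each sulfate has six *sectors*, related by rotation. For a sulfate at the origin, one sector has *edge* $\{(1,0),(0,1)\}$, *apex* $(1,1)$, and *flanks* $(2,1)$ and $(1,2)$. The edge forms an *inner triangle* with the origin and an *outer triangle* with the apex.

The apex and flanks are mutually adjacent, so at most one of them holds sulfate. The sector is *closed* if the apex does, *bridged* if a flank does, and *empty* otherwise. Bridged and empty sectors are called *open*. Their numbers are $O_b$ and $O_e$, and $O=O_b+O_e$.

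A *corner* is a sulfate together with one adjacent site. It belongs to two sectors and is *open* if at least one of them is open. Let $Q$ be the number of open corners. Each trio accounts for three corners that are not open, so

$$
N_2=3N_S-O/2,\qquad N_4=O_b/2,\qquad N_\triangle=2N_S-Q/3. \tag{2}
$$

An elementary triangle without sulfate is *free*. There are $N_f=2N-6N_S$ free triangles. The *multiplicity* of a free triangle is the number of sectors that have it as outer triangle. Let $W$ count the free triangles of multiplicity 0 or 3. Let $V$ count the sites that neither hold nor adjoin a sulfate.

**Lemma.** *Every configuration satisfies*

$$
N=7N_S-2N_2-N_3+N_\triangle+V,\qquad N_f=O-2N_3+W, \tag{3}
$$

$$
O\le Q\le\min(2O,6N_S),\qquad -O_e\le3O-2Q\le3W. \tag{4}
$$

*Proof.* For $j=0,1,2,3$ one has $1=j-\binom j2+\mathbf 1_{j\in\{0,3\}}$.

First sum this over the sites without sulfate, with $j$ the number of adjacent sulfates. Second neighbors have two common neighbors, third neighbors have one, and $j=3$ marks the center of a trio. This gives the first identity.

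Next sum it over the free triangles, with $j$ the multiplicity. Two sulfates share an outer triangle exactly when they are third neighbors, and they then share two. Hence

$$
\sum_{\text{free}}\binom j2=2N_3, \tag{5}
$$

and the second identity follows.

The bounds on $Q$ hold because sectors and corners alternate around each sulfate. Equations (2) and (3) give $3O-2Q=3W-6V$, so it remains to show that $6V\le3W+O_e$.

Take a site counted by $V$ and one of its six triangles, which is necessarily free. This triangle can be outer only for a sector whose apex is that site. Such a sector is empty, since its flanks adjoin the site. If there is no such sector, the triangle has multiplicity 0, and it is counted at most three times. ∎

**Triangle form of the energy.** Assign the weight $r_k$ to a free triangle with $k$ copper atoms, and $s_k$ to a triangle with one sulfate and $k$ copper atoms:

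$$
r_k=-\frac{kx}6+\frac{k(k-1)a}4-\frac{e^*}2,\qquad s_k=r_k-\frac y6-\frac{kg}2.
$$

Each of these seven weights is half the excess over $e^*$ of the energy of a three-sublattice phase, so all are nonnegative. With $\delta=(x+3g)/6$ and $\rho=g/2-\delta$,

$$
s_k-s_{k+1}=\delta-ka/2,\qquad r_{k+1}-r_k=\rho+ka/2. \tag{6}
$$

Let $\Sigma$ be the sum of the weights of all $2N$ triangles. Equation (2) and the identity $6N_C=2N_{CC}^{(2)}+N_{C0}^{(2)}+N_{SC}^{(2)}$ turn Eq. (1) into

$$
\mathcal H-Ne^*=\Sigma+\frac b2N_{C0}^{(2)}+\frac{b'}2N_{SC}^{(2)}+uN_3-\frac\kappa2O_b+\frac\phi2O_e-\frac t3Q. \tag{7}
$$

Per sulfate, $(O_b,O_e,Q,N_f)$ equals $(6,0,6,8)$ in A, $(4,0,6,4)$ in B, and $(0,3,6,3)$ in K. No long-period phase lies below $e^*$, so Eq. (7) gives

$$
6s_0+8r_0\ge3\kappa+2t,\qquad 6s_0+4r_0\ge2\lambda,\qquad 6s_0+3r_0\ge2t-\tfrac32\phi, \tag{8}
$$

$$
6s_2+3\min\bigl(r_2,\ r_3+\tfrac12b'\bigr)\ge2t-\tfrac32\phi,\qquad 6s_2+4\bigl(r_3+\tfrac12b'\bigr)\ge2\lambda. \tag{9}
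$$

The task is to show that these few inequalities make Eq. (7) nonnegative for every configuration.

## 3. Exact results

### 3.1 The zero-temperature diagram

**Theorem 1.** *Suppose that $a,\phi,f,t\ge0$ and*

$$
u\ge\Lambda,\qquad b'\ge\max(0,\kappa),\qquad b\ge\Lambda/3,\qquad g\ge\Lambda+\max\bigl\{a,\ \Lambda-b',\ \min(\Lambda,\tfrac32a)\bigr\}. \tag{10}
$$

*Then $\mathcal H\ge Ne^*$ for every configuration and all $\bar\mu_S,\bar\mu_C$. Equality is attained whenever $L$ is a multiple of 105.*

The last condition in (10) holds, in particular, if $g\ge\Lambda+\max(a,\Lambda)$.

*Proof.* All thirteen phases fit on the lattice when 105 divides $L$, which gives the statement on equality. For the bound, put

$$
s=\min_ks_k,\qquad \sigma=s_0-s=\max\{0,\ \delta,\ 2\delta-a/2\}.
$$

**Case 1: $\sigma\ge\Lambda/2$.**

Let $\beta=\min(s,t/3)$ and $\tau=t/3-\beta$. Take $\beta$ from the weight of each of the $6N_S$ inner triangles. By (4),

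$$
6\beta N_S-tQ/3\ \ge\ -\tau Q\ \ge\ -\tau(3O_b+4O_e)/2.
$$

It therefore suffices to pay, from what remains of the first four terms of (7), a *debt* of

$$
d_b=(\kappa+3\tau)/2\quad\text{per bridged sector},\qquad d_e=2\tau-\phi/2\quad\text{per empty sector}.
$$

Both debts are at most $\Lambda/2$.

Consider an open sector with $k$ copper atoms on its edge. Its *fund* comes from its two triangles and its sulfate–apex pair. The fund is $s_k-\beta+r_k$ if the apex is vacant, and $s_k-\beta+r_{k+1}+b'/2$ if the apex is copper. Equations (6) and (10) give the following bounds.

- For $k=0$ and a vacant apex, the fund is at least $\sigma\ge\Lambda/2$.
- For $k=1$ and a vacant apex, it is at least $(s_1-s_2)+(r_1-r_0)=(g-a)/2\ge\Lambda/2$.
- For $k\le1$ and a copper apex, it is at least $(s_k-s_{k+1})+(r_{k+1}-r_k)+b'/2=(g+b')/2\ge\Lambda$.
- For $k=2$ and $s_2>s$, necessarily $\delta<a/2$. Then $r_2$ and $r_3$ both exceed $g/2\ge\Lambda/2$.
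- For $k=2$ and $s_2=s$, one has $r_2\ge d_e$ and $r_3+b'/2\ge\max(d_b,d_e)$. If $\tau>0$, this is (9) with $s_2=t/3-\tau$. If $\tau=0$, it follows from $\phi\ge0$ and $b'\ge\max(0,\kappa)$.

Thus a fund can fall short only in a bridged sector with $k=2$ and a vacant apex. Call such a sector *poor*.

By symmetry, let the poor sector be the one described in Sec. 2, bridged by a sulfate at $(2,1)$. The same fourth-neighbor pair bridges a sector of that second sulfate, with edge $\{(1,1),(2,0)\}$ and apex $(1,0)$. Since $(1,1)$ is vacant and $(1,0)$ is copper, this second sector has a fund of at least $\Lambda$ and can pay both debts. Call it a *donor*. Each donor serves exactly one poor sector.

Funds overlap only where sectors share an outer triangle. Two donors never do so. Indeed, let sulfates at $(0,0)$ and $(2,0)$ share the triangle $\{(1,0),(0,1),(1,1)\}$. The first sector can be bridged only through $(1,2)$, and it can then be a donor only if $(0,1)$ is vacant. But $(0,1)$ is the apex of the second sector, and the apex of a donor is copper.

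Give the weight of each shared triangle to one of its sectors, choosing the donor if there is one. Pay $\Lambda/2$ to each of the other $j-1$ sectors out of $uN_3$. This is possible by (5), since $j-1\le\binom j2$ and $u\ge\Lambda$. All debts are now paid.

**Case 2: $\sigma<\Lambda/2$.**

Now let $\alpha=\max(0,3\sigma-\Lambda)$ and $\beta=\sigma-\alpha$. Then $0\le\beta\le\Lambda/3$, and $4\alpha+6\beta=2\Lambda$ whenever $\alpha>0$. The first step eliminates the copper by proving

$$
\Sigma+\frac b2N_{C0}^{(2)}\ \ge\ 6sN_S+r_0N_f+\alpha O+\beta Q-2\sigma N_3. \tag{11}
$$

From $\delta\le\sigma$ and $2\delta\le\sigma+a/2$ one obtains

$$
4\delta\le\Lambda+a,\qquad 6\delta-2\alpha\le\min(2\Lambda,\ \Lambda+\tfrac32a),\qquad 6\delta-\tfrac32a-\alpha\le\Lambda.
$$

All three right-hand sides are at most $g=2\rho+2\delta$. Hence

$$
\text{(i) }\delta\le\rho,\qquad\text{(ii) }2\delta\le\rho+\alpha,\qquad\text{(iii) }4\delta-a\le2\rho+a/2+\alpha.
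$$

Since $b\ge\Lambda/3\ge\max(\beta,\sigma/2)$, one also has

$$
\text{(iv) }\delta\le\alpha+b,\qquad\text{(v) }\delta-a/2\le b.
$$

By (i), $\rho\ge g/4\ge0$, so $r_k$ is nondecreasing in $k$.

Charge each open corner $\beta$, plus $\alpha/2$ for each of its open sectors. The charges total $\alpha O+\beta Q$. Waive the charge for the $2N_3$ corners whose site is the midpoint between their own sulfate and a third-neighbor sulfate. This loses at most $2\sigma N_3$.

Give every other open corner the following amounts, where $k$ is the number of copper atoms on the edge of the sector concerned:

- $(s_k-s)/2$ from the inner triangle of each of its two sectors;
- $(r_k-r_0)/2$ from the outer triangle of each of its open sectors;
- $b/2$ if exactly one of $n'$ and $n''$ is copper, where $n',n,n''$ are consecutive neighbors of the sulfate and $n$ is the site of the corner.

Nothing is spent twice. The second-neighbor pair $n',n''$ determines the corner. At most two corners draw on any triangle, because a vertex common to two sector edges of a free triangle is a waived midpoint.

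If both sectors are open, the corner receives at least its charge $\sigma$, because $s_0-s_k\le k\delta\le k\rho\le r_k-r_0$.

If only the sector with edge $\{n,n''\}$ is open, the charge is $\sigma-\alpha/2$. It is covered in all eight cases:

| $n'\,n\,n''$ | Required inequality | Reason |
|---|---|---|
| 000 | $0\le\alpha$ | definition |
| C00 | $\delta\le\alpha+b$ | (iv) |
| 00C | $\delta\le\rho+\alpha+b$ | (i) |
| 0C0, C0C | $2\delta\le\rho+\alpha$ | (ii) |
| CC0 | $3\delta-a/2\le\rho+\alpha+b$ | (ii), (v) |
| 0CC | $3\delta-a/2\le2\rho+a/2+\alpha+b$ | (i), (ii) |
| CCC | $4\delta-a\le2\rho+a/2+\alpha$ | (iii) |

This proves (11).

The second step treats the sulfate. Put $P=\min(r_0,\Lambda/2-\sigma)\ge0$. By (3), $r_0N_f\ge P(O-2N_3+W)$. Moreover $u-2\sigma-2P\ge0$. Equations (7) and (11) therefore give

$$
\mathcal H-Ne^*\ \ge\ 6sN_S+\Bigl(P+\alpha-\frac\kappa2\Bigr)O+PW+\frac f2O_e+\Bigl(\beta-\frac t3\Bigr)Q. \tag{12}
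$$

Define

$$
\chi=O/2-Q/3,\qquad n_A=\max(\chi,0),\qquad n_K=\max(-2\chi,0),\qquad n_B=Q/6-n_A-n_K.
$$

Then $n_B$ equals $(Q-O)/2$ or $O-Q/2$, so it is nonnegative by (4). In both cases $O=6n_A+4n_B+3n_K$. Equation (4) also gives $N_S\ge n_A+n_B+n_K$, $W\ge2n_A$ and $O_e\ge3n_K$.

The right-hand side of (12) is thus at least $n_AX_A+n_BX_B+n_KX_K$, where

$$
\begin{aligned}
X_A&=6s+8P+6\sigma-3\kappa-2t,\\
X_B&=6s+4P+4\alpha+6\beta-2\lambda,\\
X_K&=6s+3P+3\alpha+6\beta-\tfrac32(4t/3-\phi).
\end{aligned}
$$

If $P=\Lambda/2-\sigma$, these are at least $3\Lambda-3\lambda+t$, $2(\Lambda-\lambda)$ and $\tfrac32(\Lambda-4t/3+\phi)$, respectively. All three are nonnegative.

If $P=r_0$, then $X_A\ge0$ by (8). For $\alpha=0$, (8) also gives $X_B,X_K\ge0$. For $\alpha>0$, these follow from $4\alpha+6\beta=2\Lambda$ and $3\alpha+6\beta\ge3\Lambda/2$. ∎

The zero-temperature diagram is therefore exactly the lower envelope of Table 1.

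The first two conditions in (10) are close to what the published diagram itself requires. A boundary between $B_0$ and (S00) needs $u\ge\lambda$, since otherwise the sulfate lattice spanned by $(-1,2)$ and $(2,0)$ lies lower there. A boundary between $B_{4/5}$ and (CCC) needs $b'\ge\kappa$, since otherwise pattern A filled with copper lies lower there.

Reference [5] takes $\phi=0$ and $t>0$. For these signs, $K_{2/3}$ lies below both (0CC) and (SCC) whenever $-6g<\bar\mu_S<-6g+6t$. The copper honeycomb therefore cannot fill with sulfate in a single step. The K phases are not named in the text of Ref. [4], although they may be among those noticed in Ref. [6].

As an illustration, take $(a,b,g,h,\phi,u,f,t)=(1,2,4,0,0,2.5,1.2,1)$ kJ/mol, which satisfies (10) strictly. Copper first adsorbs at $\bar\mu_C=-18$ kJ/mol, the energies of (0CC) and (SCC) cross at $\bar\mu_S=-22$ kJ/mol, and $B_{4/5}$ occupies a narrow strip. These values match the thresholds quoted in Ref. [4]. In the exact diagram for this set, however, sulfate enters the honeycomb already at $-24$ kJ/mol.

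### 3.2 The potential scan at low temperature

Call a boundary point of the (SCC) region *simple* if exactly one other entry of Table 1 attains $e^*$ there and that entry is a three-sublattice phase.

**Theorem 2.** *Assume the hypotheses of Theorem 1, with strict inequalities for $u$, $b$ and $g$. For some $c>0$ and all sufficiently low temperatures $T$, the following hold.*

*(a) On a given compact subset of the interior of the (SCC) region, there are exactly three extremal periodic Gibbs states. They have (√3×√3) long-range order, with $\theta_C=2/3+\mathcal O(e^{-c/T})$ and $\theta_S=1/3+\mathcal O(e^{-c/T})$.*

*(b) If a given scan leaves that interior through a simple point at potential $E_0$, it meets a first-order transition at $E_0+\mathcal O(e^{-c/T})$. There the coverages jump to those of the neighboring phase, up to $\mathcal O(e^{-c/T})$.*

*Proof.* Fix a point at which no long-period phase attains $e^*$. Replace $t$ by $t+3\eta$ and $b$ by $b-2\eta$, keeping $x,y,a,g,b',\phi,u,f$ fixed. For small $\eta>0$, conditions (10) still hold and $e^*$ is unchanged. By (7), the Hamiltonian decreases by $\eta(Q+N_{C0}^{(2)})$. Theorem 1 for the modified couplings thus gives

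$$
\mathcal H-Ne^*\ \ge\ \eta\bigl(O+N_{C0}^{(2)}\bigr)=\eta D,
$$

where $D$ counts the second-neighbor pairs in unequal states.

Equation (7) and $Q\le2O$ also give $\mathcal H-Ne^*\ge\Sigma-(|\kappa|/2+2t/3)D$. A convex combination of the two bounds yields

$$
\mathcal H-Ne^*\ge c_0(D+N_+),\qquad c_0>0, \tag{13}
$$

where $N_+$ counts the triangles of positive weight. A patch with neither kind of defect agrees with one of finitely many three-sublattice ground states. Embedding a finite perturbation of a ground state in a large periodic lattice shows that (13) is the Peierls condition.

Pirogov–Sinai theory [12] now gives the following, at low $T$ and near the chosen point. Each ground state $q$ has a differentiable free energy $\psi_q$. This function and its first derivatives differ from those of the energy of $q$ by $\mathcal O(e^{-c/T})$. The extremal periodic Gibbs states correspond exactly to the $q$ that minimize $\psi_q$, and each differs from $q$ on a fraction $\mathcal O(e^{-c/T})$ of the sites. The sulfate exclusion only removes contours; see Ref. [13] for the use of this theory with hard cores.

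Part (a) follows by translation symmetry and compactness. In part (b), the energy difference between the two phases has nonzero slope along the scan. Their free energies therefore cross once near $E_0$, at the stated distance from it. ∎

The two voltammetric peaks correspond to two edges of the (SCC) region.

The edge with the empty surface lies on $2x+y=3a-6g$, where $s_2=r_0=0$ and $s_0+r_2=g$. At the point $s_0=r_2=g/2$ one has $s_1=r_1=(g-a)/4>0$ and $r_3>r_2$, and (8) and (9) are strict. This edge therefore always contains a segment of simple points.

An edge with the copper monolayer must lie on $x-y=6(a+g)$, where $s_2=r_3=0$. Conditions (9) then require $b'\ge\Lambda$. Conversely, if $b'>\Lambda$, every point of this line with $x$ sufficiently large is simple, because the other five weights grow with $x$. Within the cone (10), the direct first-order transition to the monolayer is thus present when

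$$
\Phi_{CC}^{(2)}-2\Phi_{SC}^{(2)}\ >\ \max\Bigl\{0,\ \ \Phi_{SS}^{(4)}+|\Phi_{SS}^{(t)}|-\Phi_{SS}^{(2)},\ \ \tfrac43|\Phi_{SS}^{(t)}|-\Phi_{SS}^{(2)}\Bigr\}. \tag{14}
$$

When the inequality is reversed, the two phases have no common zero-temperature boundary, since $B_{4/5}$ or $K_{7/9}$ lies lower. This is the exact low-temperature counterpart of the adjustment made in Ref. [6].

### 3.3 A random-tiling sulfate layer

The last result concerns the copper-free side of the diagram and does not need (10). Assume only

$$
a,b,b',g,t\ge0,\qquad f>\phi\ge0,\qquad u>\kappa/2,\qquad x<-3g.
$$

The phases $A_0$ and $B_0$ have equal energy at $\bar\mu_S=\mu^*=(f-7\phi)/2$.

**Theorem 3.** *At $\bar\mu_S=\mu^*$, the ground states are exactly the edge-to-edge tilings of the plane by squares and equilateral triangles, deformed as described below, with a sulfate at each vertex. Their entropy per site is at least $(\ln2)/79$.*

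*Furthermore, let $\bar\mu_S=\mu^*+\gamma RT$, where $R$ is the gas constant and $-\frac7{12}\ln2<\gamma<\frac5{14}\ln2$. Every $T\to0$ limit of translation-invariant equilibrium states then has positive entropy and $1/7<\theta_S<1/5$.*

*Proof.* At $\mu^*$, Eqs. (1)–(3) give

$$
\mathcal H+\frac\kappa2N=\frac\kappa2V+\Bigl(t+\frac\kappa2\Bigr)N_\triangle+\Bigl(u-\frac\kappa2\Bigr)N_3+\frac f2O_e+\mathcal H_C, \tag{15}
$$

where $\mathcal H_C$ collects the terms containing copper. A site adjoins at most three sulfates, so $\mathcal H_C\ge-(x+3g)N_C$. Pattern A makes the right-hand side vanish. The ground states, meaning the configurations with no excess energy anywhere, are therefore those with no copper, no sites counted by $V$, no trios, no third-neighbor sulfate pairs and no empty sectors.

In such a state every sector holds exactly one sulfate. For two consecutive sectors of the origin, the possible squared distances between their sulfates are:

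| | $(-1,3)$ | $(-1,2)$ | $(-2,3)$ |
|---|---|---|---|
| $(2,1)$ | 7 | 7 | 12 |
| $(1,1)$ | 4 | 3 | 7 |
| $(1,2)$ | 3 | 4 | 7 |

The entries 4 are third-neighbor pairs, and the central entry is a trio. For the entry 12, the site $(0,2)$ and each of its neighbors lie at distance 1 or 2 from a sulfate. None of them can hold sulfate, so $(0,2)$ would be counted by $V$.

The other five entries give triangles with sides $(\sqrt7,\sqrt7,\sqrt7)$ or $(\sqrt3,\sqrt7,\sqrt7)$. Every sulfate is thus surrounded by a fan of six such triangles. Their angles are below 71°, whereas sulfates in nonconsecutive sectors subtend more than 98°. Each triangle therefore belongs to the fans of all three of its vertices, and the fans join into a triangulation of the plane. Every point lies within $\sqrt{7/3}<\sqrt3$ of a vertex, so there are no further sulfates.

Erase the edges of length $\sqrt3$. This leaves equilateral triangles and rhombi with acute angle $\omega=\arccos(11/14)\approx38.2°$. Their edges fall into two classes, with directions $\pm\omega/2$ modulo 60°. A triangle uses one class and a rhombus uses both.

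Turn every edge vector of the plus class counterclockwise through $90°-\omega$. The triangles stay equilateral, the rhombi become squares, and the angle sum at each vertex is preserved. The result is a square–triangle tiling.

Conversely, the edges of a square–triangle tiling fall into two classes 30° apart. The inverse rotation makes them fourth-neighbor lattice vectors. Restore the short diagonals of the rhombi. All altitudes of the resulting triangles exceed 1.6, so vertices not joined by an edge are more than 3.2 apart. There are thus no first- or third-neighbor pairs.

Each vertex has 0, 2 or 4 rhombi, with acute and obtuse angles alternating, and hence six edges. No sector is therefore empty. Short diagonals that meet are collinear, so there are no trios. The distance bound $\sqrt{7/3}$ gives $V=0$. The tiling is a ground state.

For the entropy, use the Archimedean tiling by regular dodecagons and triangles. Each dodecagon can be filled with 12 triangles and 6 squares in two ways, which differ by a 30° rotation. The choices are independent. There are 14 triangles and 6 squares per dodecagon in all. After deformation they occupy $14\cdot\frac72+6\cdot5=79$ sites and carry 13 sulfates. This proves the entropy bound.

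Finally, an equilibrium state maximizes $\mathcal S+\gamma\theta_S-U/RT$, where $\mathcal S$ is the entropy per site and $U\ge0$ is the mean of (15) per site. Compare it with the translation average of the random dodecagon filling. This shows that $U\to0$ as $T\to0$, so every limit state is supported on tilings. By upper semicontinuity of the entropy, the limit satisfies

$$
\mathcal S+\gamma\theta_S\ \ge\ \frac{\ln2+13\gamma}{79}\ >\ \max\Bigl(\frac\gamma7,\frac\gamma5\Bigr).
$$

Tilings have $1/7\le\theta_S\le1/5$, so $\mathcal S>0$. Either extreme coverage would leave only one kind of tile, and hence a periodic state with $\mathcal S=0$. ∎

The passage from (√7×√7) to (√3×√7) is therefore not a single jump between two crystals at low temperature. Square–triangle random tilings and their entropy are well known [14], as is the device of rotating one class of edges [15]. What is new here is that they form the exact ground-state set of this adsorbate model.

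Two limitations remain. Theorems 2 and 3 concern low temperatures and do not establish the room-temperature behavior seen in simulations. Also, the fitted couplings of Refs. [4–6] are given in figures that were not available to me, so I do not claim that they satisfy (10). For any proposed set, this can be checked by direct substitution.
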